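# Drinfeld singular moduli, hypersurfaces, $S$-units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge2$ be prime to $q$. We show that a non-constant regular function on the moduli space of Drinfeld $\mathbb F_q[T]$-modules of rank $r$ takes $S$-unit values at only finitely many CM points whose CM field has no intermediate subfield. For prime $r$ this covers all CM points, so only finitely many of them are $S$-integral with respect to any given hypersurface. The result follows from an asymptotic formula, at each place, for the size of the norm of such a value. The proof uses auxiliary differential polynomials in place of transcendence theory.

**Keywords:** Drinfeld singular moduli, integral points, André–Oort.
**Mathematics Subject Classification:** 11G09, 11G15, 11J61.

## 1. Introduction

The André–Oort conjecture restricts the CM points that lie on a hypersurface. Its integral version restricts the CM points that avoid the hypersurface modulo every prime outside a finite set $S$. This is the CM counterpart of Ih's conjecture on torsion points [BIR].

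For elliptic curves, Habegger [Ha] showed that only finitely many singular moduli are units, and Bilu, Habegger and Kühne [BHK] that none is. Li [Li] treated values of modular polynomials. Herrero, Menares and Rivera-Letelier [HMR] obtained finiteness for $S$-units.

For Drinfeld modular varieties, André–Oort theorems are due to Breuer [Br] and Hubschmid [Hu]. On the integral side, Anglès, Armana, Bosser and Pazuki [AABP] proved that only finitely many singular moduli of rank 2 are units; see also Ran [Ra]. Baker, Pazuki and Pérez-Piña [BPP] extended this to the set $S$ of primes of even degree, and left the case of an arbitrary finite $S$ open. In higher rank, Chen [Ch] estimated valuations of singular moduli, but we know of no finiteness theorem.

We treat arbitrary hypersurfaces in moduli spaces of arbitrarily large dimension. Let $A=\mathbb F_q[T]$ and $k=\mathbb F_q(T)$, of characteristic $p$. Fix $r\ge2$ and put $n=r-1$. Over an algebraically closed field, every Drinfeld module of rank $r$ is isomorphic to one of the form
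$$\Phi^g_T=T+g_1\tau+\dots+g_n\tau^n+\tau^r .$$
The point $g=(g_1,\dots,g_n)$ is unique up to the action $g_i\mapsto\zeta^{q^i-1}g_i$ of $\zeta\in\mathbb F_{q^r}^\times$.

We call $g\in\bar k^n$ a *singular modulus of rank $r$* if $\mathcal O=\operatorname{End}(\Phi^g)$ is an order in a field $K$ of degree $r$ over $k$. It is *primitive* if no field lies strictly between $k$ and $K$. An *$S$-unit* is an element of $\bar k$ of absolute value 1 at all places not above $S\cup\{\infty\}$.

**Theorem 1.1.** *Assume $p\nmid r$. Let $F\in\bar k[X_1,\dots,X_n]$ be non-constant and let $S$ be a finite set of places of $k$. Then $F(g)$ is an $S$-unit for only finitely many primitive singular moduli $g$ of rank $r$.*

*In particular, if $r$ is a prime different from $p$, then $F(g)$ is an $S$-unit for only finitely many singular moduli of rank $r$.*

There is no condition on the order $\mathcal O$, on the splitting of primes in $K$, or on the hypersurface $F=0$. For $r=2$ and $F=X_1^{q+1}$, the theorem answers the question of [BPP] for odd $q$.

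Finiteness fails without primitivity. In rank 4, the polynomial $1+X_1$ equals 1 at the infinitely many singular moduli $(0,g_2,0)$. For imprimitive points one expects Zariski non-density. We do not prove this, nor do we treat $p\mid r$, and our proof is not effective.

Theorem 1.1 comes from an asymptotic formula. Give $X_i$ the weight $q^i-1$, and let $\operatorname{wt}(F)$ be the weighted degree of $F$. Put $\|g\|_v=\max_i\{1,|g_i|_v^{1/(q^i-1)}\}$. The *height* $h(g)$ of a singular modulus is the mean of $\log_q\|\cdot\|_\infty$ over its conjugates. Let $D\in A$ be the discriminant of $\mathcal O$.

**Theorem 1.2.** *Assume $p\nmid r$. Let $F\in\bar k[X_1,\dots,X_n]$ be non-zero and let $v$ be a place of $k$. As $g$ runs through the primitive singular moduli of rank $r$ with $\deg D\to\infty$, we have $h(g)\asymp\deg D$ and eventually $F(g)\neq0$. The mean of $\log_q|\cdot|_v$ over the conjugates of $F(g)$ is*
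$$\operatorname{wt}(F)\,h(g)+o(\deg D)\quad\text{if }v=\infty,\qquad\qquad o(\deg D)\quad\text{if }v\ne\infty .$$

As in [Ha], [HMR] and [AABP], the plan is to compare a lower bound for the height with upper bounds for local contributions. The main obstacle is that a few conjugates might lie extremely close to $F=0$. Liouville's inequality and linear forms in logarithms, which settle this point on a curve, are not available here.

We argue as follows. If a conjugate is close to the hypersurface, then many other conjugates are close to its Hecke translates. These translates have large total degree, but they satisfy a common differential equation of very small degree. Evaluating this equation at $g$ gives a non-zero algebraic function with more zeros than its height allows. Auxiliary differential polynomials go back to Kolchin [Ko] and Osgood [Os], and the comparison of Galois and Hecke actions to Edixhoven [Ed].

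This argument needs the conjugates to be equidistributed with a rate. Equidistribution is known in rank 2 [Sa], [AP], and over number fields in degree 3 [ELMV] and in some higher degrees, see [OA]. We prove what we need by combining an entropy decrement in the style of Tao [Tao], an invariance argument for conditional measures modelled on Einsiedler and Katok [EK], and a separation argument of Linnik type.

Section 2 collects preliminaries. Section 3 studies the distribution of the conjugates and the height. Section 4 contains the differential argument, and Section 5 proves the theorems.

## 2. Preliminaries and basic properties

We assume $p\nmid r$ throughout. For a place $v$ of $k$, let $\mathbb C_v$ be the completion of an algebraic closure of $k_v$, and fix an embedding $\bar k\subset\mathbb C_v$. Absolute values satisfy the product formula, with $|T|_\infty=q$. On vectors, $|\cdot|$ is the maximum norm. We write $\log=\log_q$.

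We put $d=\deg D$ and assume that $d$ is large. The letters $c,C$ denote positive constants that may change from line to line. Unless indicated otherwise, constants depend only on $q,r,F,v$. General references are [Dr1] and [Pa].

### 2.1. Lattices and Drinfeld modules

A lattice $\Lambda\subset\mathbb C_\infty$ of rank $r$ has a basis with $|\omega_1|\le\dots\le|\omega_r|$ and $|\sum x_i\omega_i|=\max|x_i\omega_i|$ for all $x_i\in k_\infty$. Put $\Lambda'=A\omega_1+\dots+A\omega_{r-1}$ and
$$Y=Y(\Lambda)=\frac{|\omega_r|^r}{|\omega_1\cdots\omega_r|},\qquad Y'=Y(\Lambda')=Y\Big|\frac{\omega_{r-1}}{\omega_r}\Big|^{r-1}.$$
We call $\Lambda$ *normalised* if $1\le|\omega_1|<q$. Define $a(\Lambda)=(a_1,\dots,a_r)$ by
$$\Phi^\Lambda_T(X)=TX+\sum_ia_iX^{q^i}=TX\prod_{0\ne z\in T^{-1}\Lambda/\Lambda}\Big(1-\frac X{e_\Lambda(z)}\Big).\tag{1}$$

Let $\Lambda$ be normalised. If $z=T^{-1}\sum_{l\le i}c_l\omega_l$ with $c_l\in\mathbb F_q$ and $c_i\ne0$, then $|z|=|\omega_i|/q$ and
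$$|e_\Lambda(z)|=|z|\prod_{\omega\in\Lambda,\ 0<|\omega|<|z|}|z/\omega| .\tag{2}$$
A ball of radius $x$ about 0 contains $\asymp\prod_l\max(1,x/|\omega_l|)$ lattice points. Hence $2+\log|e_\Lambda(z)|\asymp|\omega_i|^i/|\omega_1\cdots\omega_i|$. Likewise $|e_\Lambda(z)/z|\le q^{CY}$ whenever $|z|\le|\omega_r|$. If $\Phi^\Lambda\cong\Phi^g$, it follows that
$$|a(\Lambda)|\asymp1,\qquad\|g\|_\infty^{q^r-1}\asymp|a_r|^{-1},\qquad1+\log\|g\|_\infty\asymp Y.\tag{3}$$

**Lemma 2.1.** *Let $\Lambda$ be a normalised lattice in a complete field $L$ with $k_\infty\subset L\subset\mathbb C_\infty$. Let $u$ denote a $k_\infty$-linear map $k_\infty\Lambda\to L$ with operator norm $\|u-1\|\le1/q$.*

1. *We have $|a(u\Lambda)-a(\Lambda)|\ll\|u-1\|$ and $|a_r(u\Lambda)/a_r(\Lambda)-1|\le\|u-1\|$.*
2. *If $a^*\in L^r$ and $|a^*-a(\Lambda)|=\varepsilon\le q^{-CY-1}$, then $a^*=a(u\Lambda)$ for some $u$ with $\|u-1\|\le q^{CY}\varepsilon$.*
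3. *If $Y'\le cY$, then for $i<r$ the function $u\mapsto a_i(u\Lambda)-a_i(u\Lambda')$ has Lipschitz constant at most $q^{-cY}$.*

Parts (1) and (2) hold in every rank, so they also apply to $\Lambda'$.

*Proof.* (1) Applying $u$ changes each factor of $e_\Lambda(z)=z\prod(\omega-z)/\omega$ by a relative error at most $\|u-1\|$. Now use formula (1).

(2) Write $\Phi=\Phi^\Lambda$, and let $\Phi^*$ have coefficients $a^*$. For $\omega=\omega_i$ put $x_s=e_\Lambda(\omega/T^s)$, so that $|x_s|\le q^{CY-s}$. On a disc of fixed radius about 0, the additive map $\Phi^*_T$ has an inverse over $L$ that divides absolute values by $q$. Starting from $y_0=0$, we can therefore solve
$$\Phi^*_T(y_{s+1})=y_s-(\Phi^*_T-\Phi_T)(x_{s+1})$$
with $|y_s|\le\varepsilon q^{CY-s}$. The sequence $x_s+y_s$ is a $T$-division sequence of $\Phi^*$ that starts at 0 and tends to 0. So $\omega_i^*=\lim T^s(x_s+y_s)\in L$ is a period of $\Phi^*$, and $|\omega_i^*-\omega_i|\le\varepsilon q^{CY}$. Put $u\omega_i=\omega_i^*$.

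The polynomials $\Phi_T$ and $\Phi^*_T$ have the same Newton polygon, which determines the successive minima by formula (2). Hence $u\Lambda$ is the whole lattice of $\Phi^*$.

(3) We have $e_\Lambda=e_{\Lambda'}\prod_{0\ne x\in A}\big(1-e_{\Lambda'}/e_{\Lambda'}(x\omega_r)\big)$, with $|e_{\Lambda'}(x\omega_r)|\ge q^{cY}$. For $z\in T^{-1}\Lambda'$ we have $|e_{\Lambda'}(z)|\le q^{CY'}$, so $e_\Lambda(z)=e_{\Lambda'}(z)(1+O(q^{-cY}))$. The other roots in formula (1) have size at least $q^{cY}$. Thus $|a_i(\Lambda)-a_i(\Lambda')|\le q^{-cY}$.

This bound holds for $u\Lambda$ on the whole polydisc $\|u-1\|\le1/q$ over $\mathbb C_\infty$. The function is holomorphic there, so Cauchy's estimate concludes. ∎

### 2.2. Complex multiplication

Let $g$ be a singular modulus. It is integral over $A$, and $\Phi^g\cong\Phi^\Lambda$ for a lattice $\Lambda\subset K$ with multiplier ring $\mathcal O$. The algebra $K_\infty=K\otimes k_\infty$ is a field. It is tame over $k_\infty$, so there are finitely many possibilities for it.

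The order $\mathcal O$ has covolume $\asymp|D|^{1/2}$ in $K_\infty$ and no non-zero element of size less than 1. It thus has a basis of size $\ll|D|^{1/2}$. In particular, only finitely many singular moduli have $d$ below a given bound.

The compact group $\mathcal T=\mathbb A_K^\times/K^\times\mathbb A_k^\times$ surjects onto $\operatorname{Pic}(\mathcal O)$. By the main theorem of complex multiplication [Dr1, §8], [Hay], the Artin symbol of an idele $t$, suitably normalised, sends the class of $\Phi^\Lambda$ to that of $\Phi^{t\Lambda}$. We write $g_t$ for a point representing this conjugate. The symbols $\mathbf E$ and $\mathbf P$ denote mean and probability, by default for $t$ uniform in $\mathcal T$.

The invariants
$$J(g)=(g_1^{q^r-1},\dots,g_n^{q^r-1})$$
lie in the ring class field $H$ of $\mathcal O$. The conductor of $H/K$ divides $D$, and $\infty$ splits completely in $H/K$. So the discriminant of $H/k$ has degree $\ll[H:k]\,d$.

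Let $v$ be finite, and let $\bar\Phi$ be the reduction of $\Phi^g$ over the residue field of $\mathbb C_v$. Then $\operatorname{End}(\bar\Phi)\otimes k$ is a division algebra with maximal subfield $K$. Its centre is $k$ exactly when $\bar\Phi$ is supersingular, and this happens exactly when $K_v=K\otimes k_v$ is a field. In that case $R=\operatorname{End}(\bar\Phi)$ is a maximal order in the central algebra of degree $r$ ramified only at $v$ and $\infty$, with invariants $\pm1/r$; see [Ge]. The order $K\cap R$ is maximal at $v$ and agrees with $\mathcal O$ elsewhere.

### 2.3. Split primes

Let $\tilde K$ be the Galois closure of $K/k$. Its genus is $O(d)$. Let $\mathcal T_0\subset\mathcal T$ be the image, under the norm, of the ideles of degree 0 of $\tilde K$. By class field theory, $[\mathcal T:\mathcal T_0]\ll1$.

Let $b$ be the least multiple of $r!$ with $q^b\ge d^{10}$. Let $\mathcal L$ be the set of primes $\ell\nmid D$ of degree $b$ that split completely in $K$. The letter $\mathfrak l$ denotes a prime of $K$ above some $\ell\in\mathcal L$, chosen uniformly in averages. Let $t_{\mathfrak l}$ be the idele equal to $\ell$ at $\mathfrak l$ and to 1 elsewhere. Both $t_{\mathfrak l}$ and $\mathcal O_\ell^\times$ map into $\mathcal T_0$.

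A function on $\mathcal T$, or on a coset of $\mathcal T_0$, has *level $O(d)$* if it factors through the quotient by the units congruent to 1 modulo a divisor of degree $O(d)$. The next lemma is the expander property of class groups, compare [JMV].

**Lemma 2.2.** *We have $\#\mathcal L\ge d^9$. Moreover:*

1. *If $f$ maps a coset of $\mathcal T_0$ to a Hilbert space and has level $O(d)$, then*
$$\mathbf E_{t,t'}\|f(t)-f(t')\|^2\ll\mathbf E_{t,\mathfrak l}\|f(t)-f(tt_{\mathfrak l})\|^2 .$$
2. *If $\mathcal B\subset\operatorname{Pic}(\mathcal O)$ has density $\beta$, then $\bigcup_{\mathfrak l}\mathcal Bt_{\mathfrak l}^{-1}$ has density $\gg\beta/(\beta+d^{-4})$.*

*Proof.* We use the Riemann hypothesis for $\tilde K$. It gives $\asymp q^b/b$ places of norm $q^b$, and all but $O(q^{b/2})$ of them lie above $\mathcal L$.

Let $\chi$ be a character of $\mathcal T$ of level $O(d)$ that is non-trivial on $\mathcal T_0$. The $L$-function of $\chi\circ N_{\tilde K/K}$ is a polynomial of degree $O(d)$. Hence $|\mathbf E_{\mathfrak l}\chi(t_{\mathfrak l})|\ll dbq^{-b/2}$, which is at most $d^{-2}$. Fourier expansion gives (1).

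It also gives $\|f\|_2^2\ll\beta^2+d^{-4}\beta$ for the mean $f$ of the indicator functions of the sets $\mathcal Bt_{\mathfrak l}^{-1}$. Since $\mathbf Ef=\beta$, Cauchy–Schwarz gives (2). ∎

### 2.4. Small values of polynomials

Let $L$ be a local field with ring of integers $\mathcal O_L$.

**Lemma 2.3.** *Let $f\in L[x_1,\dots,x_N]$ have degree at most $e$ and a coefficient of size at least 1. For $\varepsilon<1$, the set $\{x\in\mathcal O_L^N:|f(x)|\le\varepsilon\}$ has measure $\ll e\,\varepsilon^{c/e}$, with constants depending on $L$ and $N$.*

*Proof.* If $N=1$, such an $x$ lies within $\varepsilon^{1/e}$ of a root. In general, expand $f$ in $x_N$ and pick a coefficient of Gauss norm at least 1. Apply induction where its value is at most $\varepsilon^{1/2}$, and the case $N=1$ elsewhere. ∎

**Theorem 2.4** (Greenberg [Gr]). *Let $f\in L[x_1,\dots,x_N]$, and fix a ball in $L^N$. There is $c>0$ such that, for small $\varepsilon$, every $x$ in the ball with $|f(x)|\le\varepsilon$ lies within $\varepsilon^c$ of a zero of $f$ in $L^N$.*

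## 3. Distribution of the conjugates

From now on $g$ is primitive. We first count short vectors in the conjugate lattices, then prove equidistribution, and finally estimate the height.

### 3.1. Short vectors

Give the unit ball of $K_\infty$ volume 1. For a lattice $\Xi\subset K_\infty$ and $\xi\in K_\infty^\times$, put $y(\xi)=\operatorname{covol}(\Xi)/|\xi|^r$. For $y\in q^{\mathbb Z}$, put
$$N_y(\Xi)=\#\{\xi\in\Xi\smallsetminus0:y(\xi)\ge y\},\qquad V_y(\Xi)=\frac{\operatorname{vol}\{\xi:y(\xi)\ge y\}}{\operatorname{covol}(\Xi)}\asymp\frac1y .$$
Let $\Xi\subset K$ have multiplier ring $\mathcal O$. We average over the lattices $t\Xi$, using Hecke's unfolding as in [ELMV].

**Proposition 3.1.** *Uniformly for $1\le y\le|D|^c$, we have $\mathbf EN_y=(1+o(1))\mathbf EV_y$.*

*Proof.* Let $\mathcal E(s)=\mathbf E\sum_{\xi\ne0}y(\xi)^s$. Modulo $K^\times$, the pairs (lattice, vector) are the pairs $(t^{-1}\Xi,1)$, where $t$ is a finite idele in the completion of $\Xi$. Hence $\mathcal E(s)$ is a constant multiple of
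$$\operatorname{covol}(\mathcal O_K)^{s-1}\zeta(s)\prod_{P\mid D}Z_P(s),\qquad Z_P(s)=\frac{\zeta_P(1)}{\zeta_P(s)}\ \operatorname*{mean}_{x\in\Xi_P}\Big(\frac{|Nx|_P}{\operatorname{vol}\Xi_P}\Big)^{s-1}.$$
Here $\zeta=\prod\zeta_P$ is the zeta function of $\mathcal O_K$, $N$ is the norm, and $\operatorname{vol}\mathcal O_{K,P}=1$. Note that $Z_P(1)=1$.

We bound $Z_P$ on the line $\Re s=1-\theta$, where $\theta=1/(2r)$. Scale $\Xi_P$ so that $|N|_P$ attains its maximum on $\Xi_P$ at the element 1, and put $m_P=1/\operatorname{vol}\Xi_P$. For $x\in\Xi_P$, the polynomial $N(a+x)$ in $a$ is monic of degree $r$. It has size at most $\varepsilon$ on a subset of $A_P$ of measure at most $r\varepsilon^{1/r}$. So $Z_P(s)\ll m_P^{-\theta}$.

This polynomial also takes integral values on $A_P$. By Lagrange interpolation, $\Xi_P\subset P^{-e}\mathcal O_{K,P}$ with $\deg P^e\ll1$. The quotient has order $\ll m_P$, so $[\mathcal O_{K,P}:\mathcal O_P]\ll m_P^r$.

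The Riemann hypothesis gives $|\zeta(s)|/\operatorname{Res}_1\zeta\le|D|^{o(1)}$ on our line. Altogether, $|\mathcal E(s)|\ll|D|^{-c}\operatorname{Res}_1\mathcal E$ there.

Now $\sum_yy^s\,\mathbf EN_y=\mathcal E(s)/(1-q^{-s})$. Shifting the contour gives, for all $y\in q^{\mathbb Z}$,
$$\mathbf EN_y=M(y)+O\big(|D|^{-c}y^{\theta-1}\operatorname{Res}_1\mathcal E\big),$$
where $M$ comes from the poles on $\Re s=1$. Both $yM(y)$ and $yV_y$ are invariant under $y\mapsto q^ry$, and $N_y\sim V_y$ as $y\to0$. So $M(y)=\mathbf EV_y$. Averaging $yM(y)$ over a period gives $\operatorname{Res}_1\mathcal E\asymp1$, and the result follows. ∎

The trace dual $\Lambda^\vee$ has successive minima $\asymp1/|\omega_i|$. So its shortest vector has $y(\xi)\asymp Y(\Lambda)$.

**Corollary 3.2.** *We have $\mathbf P(Y\ge y)\ll1/y$ for $1\le y\le|D|^c$, and $\#\operatorname{Pic}(\mathcal O)\gg|D|^c$.*

*Proof.* Take $\Xi=\Lambda^\vee$. For the second claim, note that a positive mean of $\#\operatorname{Pic}(\mathcal O)$ integers is at least $1/\#\operatorname{Pic}(\mathcal O)$. ∎

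### 3.2. Equidistribution

We treat two situations together.

- If $v=\infty$, let $B=\operatorname{End}_k(K)$ and $R=\operatorname{End}_A(\Lambda)$. Let $\|\cdot\|$ be the operator norm on $B_\infty$.
- If $v$ is finite and $K_v$ is a field, let $R=\operatorname{End}(\bar\Phi)$ and $B=R\otimes k$. Let $\|\cdot\|$ be the absolute value of the division algebra $B_v$.

In this subsection, $\mathcal O$, $D$ and $d$ refer to the order $K\cap R$.

Let $G=B^\times/\mathbb G_m$ and $X=G(k)\backslash G(\mathbb A_k)$. The space $X$ has finite volume and contains $\mathcal T$. For $i\ge1$, put $U_i=\{u\in B_v:\|u-1\|\le q^{-i}\}$. Since $p\nmid r$, we have $U_1\subset k_v^\times\mathrm{SL}_1(B_v)$. Let $\mathcal K_i\subset G(\mathbb A_k)$ be the image of $U_i\times\prod_{w\ne v}R_w^\times$, where $R_\infty^\times$ means $B_\infty^\times$.

For $v=\infty$, a point $x\in X$ defines the lattice $x_\infty^{-1}(x_f\Lambda)\subset K_\infty$, up to $k_\infty^\times$.

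For the rest of the paper, put
$$\eta=1/40,\qquad\Theta=\lceil d^\eta\rceil .$$
A *cell* is an orbit of $\mathcal K_\Theta$ in $X$.

**Proposition 3.3.** *There is a probability measure $\nu$ on $X$, invariant under $\mathrm{SL}_1(B)(\mathbb A_k)$ and hence under $U_1$, such that $|\mathbf P(t\in\mathcal C)-\nu(\mathcal C)|\le d^{-\eta}$ for every union of cells $\mathcal C$.*

*Proof.* It suffices to treat $t$ uniform in a coset of $\mathcal T_0$.

Call a cell *good* if $v$ is finite, or if $v=\infty$ and $Y\le d$ on it. By Corollary 3.2, $t$ lies in a good cell with probability $1-O(1/d)$.

The group $\mathcal K_\Theta$ acts freely on good cells. For finite $v$ this holds because $X$ is compact. For $v=\infty$, a stabiliser would give, after scaling, an automorphism $\gamma\ne1$ of the lattice with $\|\gamma-1\|\le q^{-\Theta}$. This is impossible, as $|\omega_r/\omega_1|\le Y<q^\Theta$. So good cells have volume $q^{-O(\Theta)}$, and there are $q^{O(\Theta)}$ of them. For $t,t'$ in the same good cell, define $\kappa(t,t')\in\mathcal K_\Theta$ by $t'=t\,\kappa(t,t')$ in $X$.

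*Step 1: conditioning.* For $\Sigma\subset\mathcal L$, let $\mathcal K(\Sigma)$ be the kernel of $\mathcal K_\Theta\to\prod_{\ell\in\Sigma}G(\mathbb F_\ell)$, where $\mathbb F_\ell=A/\ell$. Let $\mathcal P_\Sigma$ be the partition by $\mathcal K(\Sigma)$-orbits, with all bad cells merged into one atom.

Let $h_s$ be the mean entropy of $\mathcal P_\Sigma$ when $\Sigma$ consists of $s$ independent random primes. Then $2h_{s+1}-h_s-h_{s+2}$ is the mean of the conditional mutual information $I(\mathcal P_{\Sigma\cup\ell};\mathcal P_{\Sigma\cup\ell'}\mid\mathcal P_\Sigma)$. The sum of these quantities over $s$ telescopes, and is at most $h_1-h_0\ll b$. We can thus fix $\Sigma$ with $\#\Sigma\le d^{2/3}$ and
$$\mathbf E_{\ell,\ell'}\,I(\mathcal P_{\Sigma\cup\ell};\mathcal P_{\Sigma\cup\ell'}\mid\mathcal P_\Sigma)\ll d^{-1/2}.\tag{4}$$
The partition $\mathcal P_\Sigma$ has $|D|^{o(1)}$ atoms. We may assume below that $\ell,\ell'$ are distinct and outside $\Sigma$, since this fails with probability $O(d^{-8})$.

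Given a good $t$, let $t'$ be uniform in the atom of $\mathcal P_\Sigma$ containing $t$. Let $\rho_t$ be the law of $\kappa(t,t')\bmod\ell$ on $G(\mathbb F_\ell)$. For bad $t$, let $\rho_t$ be uniform. Put $\rho=\mathbf E_t\rho_t$.

*Step 2: $\rho_t$ is almost independent of $t$.* Let $\mathfrak l'\mid\ell'$. The element $t_{\mathfrak l'}$ is conjugate under $R_{\ell'}^\times$ to $\operatorname{diag}(\ell',1,\dots,1)$. So the groups
$$\mathcal K^\pm=\mathcal K(\Sigma)\cap t_{\mathfrak l'}^{\pm1}\mathcal K(\Sigma)t_{\mathfrak l'}^{\mp1}$$
contain $\mathcal K(\Sigma\cup\ell')$. Define $\rho_t^\pm$ like $\rho_t$, with $\mathcal K^\pm$ in place of $\mathcal K(\Sigma)$. By (4) and Pinsker's inequality, $\mathbf E\|\rho_t-\rho_t^\pm\|_1\ll d^{-1/4}$.

Multiplication by $t_{\mathfrak l'}$ preserves the measure and sends $\mathcal K^+$-orbits to $\mathcal K^-$-orbits. It does not change the component of $\kappa$ at $\ell$. Hence $\rho^+_t=\rho^-_{tt_{\mathfrak l'}}$ when both points are good, and so $\mathbf E\|\rho_t-\rho_{tt_{\mathfrak l'}}\|_1\ll d^{-1/4}$.

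The function $t\mapsto\sqrt{\rho_t}$ has level $O(d)$. For probability vectors we have $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1\le2\|\sqrt\rho-\sqrt{\rho'}\|_2$. Lemma 2.2(1) therefore gives
$$\mathbf E_{\ell,t}\|\rho_t-\rho\|_1\ll d^{-1/8}.$$

*Step 3: $\rho$ is concentrated on a subgroup.* Put $\Delta(\kappa)=\|\kappa\rho-\rho\|_1$. This function is subadditive and invariant under inversion. We have $\rho_t=\kappa(t,t')\rho_{t'}$. By Step 2, there is $\delta\asymp d^{-1/16}$ such that, for at least half of the primes $\ell$,
$$\mathbf E_t\|\rho_t-\rho\|_1\le\delta^2\qquad\text{and}\qquad\sum_\kappa\rho(\kappa)\Delta(\kappa)\le\delta^2.\tag{5}$$

For such an $\ell$, the set $\mathcal A=\{\Delta\le\delta\}$ has $\rho(\mathcal A)\ge1-\delta$. If $\Delta(\kappa)\le1/2$, then $\kappa\mathcal A$ meets $\mathcal A$, so $\Delta(\kappa)\le2\delta$. It follows that $\Gamma_\ell=\{\Delta\le2\delta\}$ is a subgroup.

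For $u\in\mathcal O_\ell^\times$ we have $\rho_{tu}=u^{-1}\rho_t$, so $u\rho=\rho$. Thus $\Gamma_\ell$ contains the image of the diagonal torus $(\mathcal O/\ell)^\times$.

*Step 4: $\Gamma_\ell=G(\mathbb F_\ell)$ for some $\ell$ satisfying (5).* Suppose not. Over a field with at least 7 elements, a proper subgroup of $\mathrm{GL}_r$ containing the diagonal torus normalises a proper subalgebra containing the diagonal matrices (Borevich [Bo]). So, with probability at least $1/4$, the element $\kappa=\kappa(t,t')$ has the following property: for at least $\#\mathcal L/8$ primes $\ell$, the rings $\mathcal O$ and $\kappa\mathcal O\kappa^{-1}$ do not generate $R/\ell$.

For such a pair, choose idele representatives and write $\gamma t'=t\kappa$ with $\gamma\in G(k)$. At every place, the pair $(K,\gamma K\gamma^{-1})$ is conjugate by $t$ to $(K,\kappa K\kappa^{-1})$.

Suppose that $K$ and $\gamma K\gamma^{-1}$ generate $B$. Take the small basis of $\mathcal O$ from §2.2 together with its $\gamma$-conjugate. Some $r^2$ words of length at most $r^2$ in these elements form a basis of $B$. Their Gram determinant for the reduced trace is a non-zero element of $A$ of degree $O(d)$. It is divisible by at least $d^9/8$ primes, which is absurd.

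So the two fields generate a proper subalgebra. This subalgebra is simple: it is a division algebra for finite $v$, and has the faithful simple module $K$ for $v=\infty$. By the double centraliser theorem, its centraliser is a subfield of $K$ larger than $k$. By primitivity the centraliser is $K$. Hence $\gamma$ normalises $K$.

Fix $t$. If $t'$ and $t''$ give the same automorphism of $K$, then $\kappa(t',t'')$ is an idele of $K$ lying in $\mathcal K_\Theta$. So $t'$ and $t''$ have the same image in $\operatorname{Pic}(\mathcal O)$. The probability of our event is therefore $\ll\#\mathcal P_\Sigma/\#\operatorname{Pic}(\mathcal O)$. This tends to 0 by Corollary 3.2, a contradiction.

*Step 5: conclusion.* Fix $\ell$ as in Step 4 and $\mathfrak l\mid\ell$. On average over $t$, the measure $\rho_t$ is within $O(\delta)$ of the uniform measure.

Let $\mu$ be the law of the cell of $t$. It is also the law of the cell of $t't_{\mathfrak l}=t\kappa t_{\mathfrak l}$, which depends only on $t$ and $\kappa\bmod\ell$. Hence $\|\mu-\mathsf T_\ell\mu\|_1\ll\delta$, where $\mathsf T_\ell$ is the Hecke operator of $t_{\mathfrak l}$, normalised to preserve mass. Iterating, $\|\mu-\mathsf T_\ell^M\mu\|_1\ll M\delta$.

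Let $L_0\subset L^2(X)$ be the space of $\mathrm{SL}_r(k_\ell)$-invariant vectors. By strong approximation, they are invariant under $\mathrm{SL}_1(B)(\mathbb A_k)$. On the orthogonal complement, $\mathsf T_\ell$ has norm at most $rq^{-b/2}\le1/q$. For $r\ge3$ this bound holds in every irreducible spherical unitary representation of dimension greater than one [Tad]. For $r=2$ it follows from [Dr2] and the Jacquet–Langlands correspondence.

The restriction of $\mu$ to the good cells has a density of $L^2$-norm $q^{O(\Theta)}$. After $M=O(\Theta)$ steps, it is within $q^{-\Theta}$ of its projection to $L_0$. This projection is non-negative, and we normalise it to obtain $\nu$. The total error is $O(\Theta\delta)=o(d^{-\eta})$. ∎

### 3.3. Estimates on the height

**Proposition 3.4.** *We have $\mathbf EY\asymp d$ and $\mathbf EY'=o(d)$. In particular, $h(g)\asymp d$.*

*Proof.* Work with the lattices $t\Xi$, where $\Xi=\Lambda^\vee$. Fix $M\ge1$ and $y_0\ge1$ in $q^{\mathbb Z}$. Call a non-zero lattice vector $\xi$ *crowded* if the lattice has a vector outside $k\xi$ of size at most $M|\xi|$. Put $W=\sum_{y(\xi)\ge1}y(\xi)$. Let $W^*$ and $N_y^*$ be the parts of $W$ and $N_y$ that come from crowded vectors.

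We claim that
$$\mathbf EW\ll\log d+d\,y_0\,\mathbf EN_{y_0},\qquad\mathbf EW^*\ll\log d+d\,y_0\,\mathbf EN^*_{y_0}.\tag{6}$$
Vectors with $y(\xi)\le d^{20}$ contribute $O(\log d)$, by Proposition 3.1. For any other pair $(\Xi_1,\xi)$, choose a multiple $b'$ of $r$ with $y_0\le y(\xi)q^{-b'}<q^ry_0$. For each prime $\mathfrak p\nmid D$ of $K$ of norm $q^{b'}$, the pair $(\mathfrak p^{-1}\Xi_1,\xi)$ is counted by $N_{y_0}$. It is crowded if the original pair is. The degrees of these primes add up to $\gg y(\xi)/y_0$.

Conversely, a pair $(\Xi_2,\xi)$ arises at most once from each $\mathfrak p$, and only if $\xi\in\mathfrak p\Xi_2$. The degrees of those primes add up to at most $\log[\Xi_2:\mathcal O\xi]\ll d$. This proves (6).

Apply Proposition 3.3 to $\Xi$. The image of $\nu$ in the space of lattices is a convex combination of the invariant probability measures on the finitely many orbits of $\mathrm{SL}_r(k_\infty)$. For each of these, Siegel's mean value formula [We] gives $\int N_{y_0}=\int V_{y_0}$. Its version for pairs of independent vectors gives $\int N^*_{y_0}\ll_My_0^{-2}$ if $r\ge3$. If $r=2$, then $N^*_{y_0}=0$ for large $y_0$.

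Truncating the non-negative function $N_{y_0}-N^*_{y_0}$, we get
$$\mathbf E(N_{y_0}-N_{y_0}^*)\ge\int(N_{y_0}-N_{y_0}^*)\,d\nu-o(1).$$
Propositions 3.1 and 3.3 give $\mathbf EN_{y_0}=\int N_{y_0}\,d\nu+o(1)$. Hence $\mathbf EN^*_{y_0}\le O_M(y_0^{-2})+o(1)$. Since $y_0$ is arbitrary, (6) yields $\mathbf EW\ll d$ and $\mathbf EW^*=o(d)$. On the other hand, Proposition 3.1 gives $\mathbf EW\gg d$.

Uncrowded vectors are multiples of a shortest vector, so $W-W^*\ll Y\ll1+W$. Thus $\mathbf EY\asymp d$. If the shortest vector is not crowded, then $Y'\ll Y/M$. Otherwise $Y'\le Y\ll1+W^*$. As $M$ is arbitrary, $\mathbf EY'=o(d)$. The last assertion follows from (3). ∎

## 4. Differential polynomials

Let $\partial^{(i)}$ be the Hasse derivatives with respect to $T$. They extend to $k_v$ by continuity, and then uniquely to separable extensions, so they commute with the Galois action. If $L/k_v$ is a fixed finite separable extension, with maximal unramified extension $L^{\rm nr}$, then
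$$|\partial^{(i)}z|\ll_{L,i}|z|\qquad(z\in L^{\rm nr}).\tag{7}$$
A *differential polynomial of order $m$* in $z=(z_1,\dots,z_N)$ is a polynomial in the $\partial^{(i)}z_l$ with $0\le i\le m$.

### 4.1. Non-concentration

**Lemma 4.1.** *Fix $m\ge0$. Let $Q$ be a non-zero differential polynomial of order $m$ in $(a_1,\dots,a_r)$ with coefficients in $A$. Assume that $Q$ and its coefficients have degree at most $e=d^{\eta/2}$. Then the probability that $|Q(a(\Lambda_1))|\le q^{-\Theta/2}$ for all normalised lattices $\Lambda_1\subset K_\infty$ homothetic to $t\Lambda$ is $\ll_md^{-\eta/4}$.*

*Proof.* By Corollary 3.2, we may discard the conjugates with $Y>y:=d^{\eta/4}$. By Lemma 2.1(1) and (7), the hypothesis implies $|Q(a)|\le q^{-\Theta/3}$ on the whole cell of $t$. By Proposition 3.3, it suffices to bound the probability of this inequality at $a(u\Lambda_0)$. Here $\Lambda_0$ is a fixed normalised lattice with $Y\le y$, and $u$ is uniform in $U_1$.

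The spaces $U_1$ and $K_\infty^r$ both have dimension $r^2$ over $k_\infty$. The stabiliser of $\Lambda_0$ in $U_1$ has order $\ll y^r$. So Lemma 2.1(2) shows that the law of $a(u\Lambda_0)$ has density at most $q^{O(y)}$. By (3), it is supported in a fixed ball of $K_\infty^r$.

Fix a power $p^s>m$, and write $a_l=\sum_{0\le j<p^s}x_{lj}^{p^s}T^j$ with $x_{lj}\in K_\infty$. This change of variables is an isomorphism of topological groups, and
$$\partial^{(i)}a_l=\sum_j\binom jiT^{j-i}x_{lj}^{p^s}\qquad(i<p^s).$$
The matrix of this system is unitriangular. So $Q$ becomes a non-zero ordinary polynomial in the $x_{lj}$, with coefficients in $A$ and degree $O_m(e)$. Lemma 2.3 bounds the probability by $q^{O(y)}e\,q^{-c\Theta/e}$. This is negligible, since $\Theta/e\ge y^2$. ∎

**Corollary 4.2.** *Let $Q$ be a non-zero differential polynomial over $\mathbb F_q$ in $n$ variables, of fixed order $m$ and degree at most $e$, where $1\le e\le d^{\eta/8}$. Then $Q(J(g))$ is non-zero, and its Weil height is $O_m(ed)$.*

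*Proof.* Substitute $J_l=a_l^{q^r-1}/a_r^{q^l-1}$ and clear denominators. This gives a differential polynomial in $a$ of degree $O_m(e)$. It is non-zero, because $q^r-1$ is prime to $p$. If $Q(J(g))=0$, it vanishes at all conjugates, contrary to Lemma 4.1.

At a finite place of $H$ with uniformiser $\pi$, the chain rule shows that $(dT/d\pi)^{2i}\partial^{(i)}J_l$ is integral, and $dT/d\pi$ generates the different. By §2.2, the finite places contribute $O_m(ed)$ to the height. The infinite places contribute $O_m(e\,\mathbf EY)$, by (3) and (7). Now apply Proposition 3.4. ∎

### 4.2. An auxiliary polynomial

**Lemma 4.3.** *Let $\mathcal G\in\mathbb F_q[T,Z_1,\dots,Z_n]$ be non-zero of total degree at most $N$, and let $m>n+1$. There is a non-zero differential polynomial $Q$ over $\mathbb F_q$, of order $m$ and degree $\ll_mN^{(n+2)/(m-n-1)}$, that vanishes at every $z\in(k_v^{\rm sep})^n$ with $\mathcal G(T,z)=0$.*

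*Proof.* Define a chain $\mathcal G_0=\mathcal G,\mathcal G_1,\dots$ as follows. If $\mathcal G_s$ has a non-zero first partial derivative, let $\mathcal G_{s+1}$ be one. Otherwise let $\mathcal G_{s+1}$ be its $p$-th root. After at most $N$ steps we reach a non-zero constant.

Given a solution $z$, take the last $\mathcal G_s$ that vanishes at $(T,z)$. One of its partial derivatives does not vanish there. By differentiating $\mathcal G_s(T,z)=0$, we see that $\mathcal S=\partial\mathcal G_s/\partial Z_l$ is non-zero at $(T,z)$ for some $l$.

Now apply $\partial^{(i)}$ to $\mathcal G_s(T,z)=0$. By induction on $i\ge1$, we can write $\mathcal S^{2i-1}\partial^{(i)}z_l$ as a polynomial depending only on $s,l,i$. It has degree at most $2iN$ in $(T,z)$, and degree at most $i$ in the derivatives of the other $n-1$ coordinates.

Let $Q$ be a polynomial of degree at most $e$, with unknown coefficients, in the $nm$ derivatives of orders $1,\dots,m$. After the substitution, $\mathcal S^{2me}Q$ has degree $O_m(eN)$ in $n+1$ variables and degree at most $me$ in $(n-1)m$ others. We require it to vanish identically for every pair $(s,l)$ with $\mathcal S\neq0$.

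This imposes $O_m\big(N(eN)^{n+1}e^{(n-1)m}\big)$ linear conditions over $\mathbb F_q$ on $\gg_me^{nm}$ unknowns. A non-zero solution exists once $e^{m-n-1}$ is a large multiple of $N^{n+2}$. ∎

### 4.3. Amplification

The next proposition shows that a sparse set of conjugates cannot be very close to a hypersurface.

**Proposition 4.4.** *Fix a non-zero $F_1\in A[X_1,\dots,X_n]$ and a finite separable extension $L/k_v$. Suppose that $J(g_t)\in L^n$ for all $t$. Let $\psi:\operatorname{Pic}(\mathcal O)\to\mathbb R_{\ge0}$ satisfy $\mathbf P(\psi>0)\ll d^{-\eta/4}$.*

*Suppose that, whenever $\psi(t)>0$ and $t'=tt_{\mathfrak l}^{-1}$, there is a point $g^*$ such that:*

1. *$\Phi^{g^*}$ is the quotient of some $\Phi^{g^\circ}$ with $F_1(g^\circ)=0$ by a submodule isomorphic to $A/\ell$;*
2. *$J(g^*)\in(L^{\rm nr})^n$ and $|J(g^*)-J(g_{t'})|_v\ll q^{-\psi(t)}\|g_{t'}\|_v^C$.*

*Then $\mathbf E\psi=o(d)$.*

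*Proof.* For $\ell\in\mathcal L$, the triples $(T,g^\circ,x)$ with $F_1(g^\circ)=\Phi_\ell^{g^\circ}(x)=0$ form a variety over $\mathbb F_q$ of dimension $n$ and degree $q^{O(b)}$.

The monic isogeny with kernel $Ax$ is $\prod_{\deg a<b}\big(X-\Phi_a^{g^\circ}(x)\big)$. By division in the twisted polynomial ring, the coefficients of the quotient are polynomials of degree $q^{O(b)}$ in $(T,g^\circ,x)$. So the points $(T,J(g^*))$ lie on a hypersurface of degree $q^{O(b)}$ in $\mathbb A^{n+1}$. The union of these hypersurfaces over $\ell\in\mathcal L$ has degree $d^{O(1)}$.

Lemma 4.3, with $m$ a large constant, gives a non-zero $Q$ of degree at most $e=d^{\eta/8}$ that vanishes at all the $J(g^*)$. Put $\psi^*(t')=\max_{\mathfrak l}\psi(t't_{\mathfrak l})$. By hypothesis (2) and inequality (7),
$$\log|Q(J(g_{t'}))|_v\le-\psi^*(t')+O\big(e(1+\log\|g_{t'}\|_v)\big).$$
By Corollary 4.2, the mean of the left side is at least $-O(ed)$. With Proposition 3.4, this gives $\mathbf E\psi^*\ll ed$.

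By Lemma 2.2(2), we have $\mathbf P(\psi^*\ge s)\gg d^{\eta/4}\,\mathbf P(\psi\ge s)$ for every $s>0$. Integrating over $s$, we obtain $\mathbf E\psi\ll d^{-\eta/4}ed=d^{1-\eta/8}$. ∎

## 5. Singular $S$-units

For a non-zero polynomial $F$ with Gauss norm $|F|_v$, put
$$\lambda_F(g)=\log\frac{|F|_v\,\|g\|_v^{\operatorname{wt}(F)}}{|F(g)|_v}\ge0 .$$
We have $\lambda_{FF'}=\lambda_F+\lambda_{F'}$. Both theorems will follow from the next estimate.

**Proposition 5.1.** *Let $F\in A[X_1,\dots,X_n]$ be non-zero and invariant under $\mathbb F_{q^r}^\times$. At every place $v$, we have $\mathbf E\lambda_F(g_t)=o(d)$.*

Write $\lambda=\lambda_F$. We argue along a sequence with $d\to\infty$, and may pass to subsequences. For finite $v$, this leaves three cases:

- $K_v$ is a field and $[\mathcal O_{K,v}:\mathcal O_v]$ is bounded;
- $K_v$ is a field and this index tends to infinity;
- $K_v$ is not a field.

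### 5.1. The infinite place

All weights in $F$ are multiples of $q^r-1$. So $\tilde F(a)=a_r^{\operatorname{wt}(F)/(q^r-1)}F(g)$ is a polynomial in $a$. Modulo $a_r$ it equals $F_0(a_1,\dots,a_n)$, where $F_0$ is the part of $F$ of top weight.

By (3), we have $\lambda=-\log|\tilde F(a)|+O(1)$ for normalised lattices. Lemma 4.1 gives
$$\mathbf P(\lambda\ge\Theta)\ll d^{-\eta/4}.\tag{8}$$
In particular, $F(g)\ne0$.

Let $\Lambda$ be a normalised lattice of a conjugate with $\lambda\ge C_2(\Theta+Y')$, where $C_2$ is large. We claim that there is an automorphism $u$ of the $k_\infty$-space $K_\infty$, with $\|u-1\|\le q^{-c\lambda}$, such that $\Phi^{u\Lambda}$ is a zero of $FF_0$. We fix a large constant $C_1$ before choosing $C_2$.

*Case $\lambda\ge C_1Y$.* Theorem 2.4 gives a zero of $\tilde F$ in $K_\infty^r$ within $q^{-c\lambda}$ of $a(\Lambda)$. Lemma 2.1(2) gives $u$.

*Case $\lambda<C_1Y$.* By (3), both $|a_r|$ and $|F_0(a)|$ are at most $q^{-c\lambda}$. Theorem 2.4 gives a zero $a^*\in K_\infty^n$ of $F_0$ for which the error $z=a^*-(a_i(\Lambda))_{i\le n}$ satisfies $|z|\le q^{-c\lambda}$.

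Apply Lemma 2.1(2) to $\Lambda'$. We get $u_1$ with $a(u_1\Lambda')=a(\Lambda')+z$ and $\|u_1-1\|\le q^{CY'}|z|$. Extend $u_1$ by fixing $\omega_r$. We have $Y'\le C_1Y/C_2$, so Lemma 2.1(3) applies. It shows that the error for $u_1\Lambda$ is at most $q^{CY'-cY}|z|\le|z|/q$.

The map $u_1$ is an isometry, so it preserves $Y$ and $Y'$, and we may repeat the step. The process converges to $u$ with $(a_i(u\Lambda))_{i\le n}=a^*$ and $\|u-1\|\le q^{CY'-c\lambda}\le q^{-c\lambda/2}$. This proves the claim.

Put $\psi=c\lambda$ on these conjugates and $\psi=0$ on the others. Let $g^*$ correspond to the lattice $u(\mathfrak l^{-1}\Lambda)$. By (8), (3) and Lemma 2.1(1), Proposition 4.4 applies with $F_1=FF_0$ and $L=K_\infty$. With Proposition 3.4, we get
$$\mathbf E\lambda\ll\Theta+\mathbf EY'+\mathbf E\psi=o(d).$$

### 5.2. Supersingular places with bounded index

Suppose that $K_v$ is a field and $[\mathcal O_{K,v}:\mathcal O_v]$ is bounded. The completions of $H$ above $v$ are abelian over $K_v$, of bounded degree and conductor. So all the $g_t$ have coordinates in a fixed finite separable extension $L$ of $k_v$. We enlarge $L$ so that all supersingular points and their endomorphisms are defined over its residue field.

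By the Serre–Tate theorem of [Dr1, §5], the residue polydisc $\mathcal D$ of a supersingular point is the Lubin–Tate deformation space of its formal module. The lifts of the modules isogenous to $\bar\Phi$ are classified by
$$B^\times\backslash\big(\mathcal M\times B^\times(\mathbb A_f^v)/(\hat R^v)^\times\big),$$
where $\mathcal M$ is a disjoint union of copies of $\mathcal D$ with an action of $B_v^\times$.

Let $z\in\mathcal M$ be the point defined by $\Phi^g$. The map $x\mapsto[x_vz,x^v]$ is well defined on $X$. It sends $t\in\mathcal T$ to $g_t$: by weak approximation we may take $t_v\in\mathcal O_v^\times$, and then $t_v$ fixes $z$. It sends $U_1$-orbits in $X$ to $U_1$-orbits in the polydiscs.

Gross and Hopkins [GH] construct an étale equivariant map $\mathcal D\to\mathbb P^{r-1}$, where $B_v^\times$ acts linearly on the target through a splitting of $B_v$. Fix $g_0\in\mathcal D(L)$. Then $F(ug')$ is analytic in $(u,g')$ near $(1,g_0)$. It does not vanish identically in $u$ when $g'=g_0$, because $B_v\otimes\mathbb C_v=M_r(\mathbb C_v)$.

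Weierstrass preparation along a suitable $k_v$-direction in $u$, together with the compactness of $\mathcal D(L)$, now gives
$$\operatorname{meas}\{u\in U_1:|F(ug')|\le\varepsilon\}\ll\varepsilon^c\qquad\text{uniformly for }g'\in\mathcal D(L).$$
Also, $U_\Theta$ moves the points of $\mathcal D(L)$ by $O(q^{-\Theta})$. The discriminant of $K\cap R$ has degree $d+O(1)$. So Proposition 3.3 gives $\mathbf P(\lambda\ge\Theta)\ll d^{-\eta}$.

If $\lambda(g_t)\ge\Theta$, Theorem 2.4 gives a zero $g^\circ\in\mathcal O_L^n$ of $F$ within $q^{-c\lambda}$ of $g_t$. The $\ell$-torsion is finite étale over $\mathcal O_L$. So the $\mathfrak l$-torsion of $\Phi^{g_t}$ corresponds to a congruent submodule of $\Phi^{g^\circ}$ over $L^{\rm nr}$, and the two quotients are congruent to the same precision. Proposition 4.4, with $\psi=c\lambda$ on $\{\lambda\ge\Theta\}$, gives $\mathbf E\lambda=o(d)$.

### 5.3. The remaining finite places

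Suppose now that $K_v$ is not a field, or that $[\mathcal O_{K,v}:\mathcal O_v]\to\infty$. We use the decomposition group, as in Scanlon's work [Sc] on the Tate–Voloch conjecture. Let $\mathcal V$ be the ring of integers of $\mathbb C_v$. A bar denotes reduction modulo its maximal ideal.

**Lemma 5.2.** *There is an integer $C$, depending on the sequence, with the following property. Let $g'$ be a conjugate of a term with $d\ge C$, and suppose $\lambda(g')\ge C$. Let $\varpi\in\mathcal V$ have size $q^{-\lambda(g')/C}$. Then $\Phi^{g'}\bmod\varpi$ has an endomorphism $\beta$ of $\tau$-degree at most $C$ with $\bar\beta\notin A$.*

*Proof.* Otherwise, choose a counterexample $g^{(i)}$ for each $C=i$. Take a non-principal ultrapower of $\mathcal V$. Divide it by the prime ideal of the sequences with $|x_i|\le q^{-c\lambda(g^{(i)})}$ for some $c>0$. The fraction field $\Omega$ of the quotient is an algebraically closed extension of $k$. The $g^{(i)}$ define a Drinfeld module $\Phi$ over $\Omega$ that is a zero of $F$.

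We have $\operatorname{End}(\Phi)=A$. Indeed, any other endomorphism has integral coefficients and satisfies an irreducible polynomial over $A$ of degree greater than 1. It would give the required $\beta$ for infinitely many $i$.

Let $w$ be the place of $K$ defined by $K\subset\mathbb C_v$. For $x\in K_v^\times$, call $\|x\|\,\|x^{-1}\|$ its *displacement*, where $\|\cdot\|$ is the operator norm attached to $\Lambda_v$. We claim that there are sequences $x_i\in K_w^\times\subset K_v^\times$ whose displacement is bounded along the ultrafilter, but as large as we like.

- Suppose that $K_v$ is not a field. Let $\epsilon$ be the idempotent of $K_w$, with $\|\epsilon\|=|v|_v^{-j}$. For $s\ge1$ with $s\ne j$, the displacement of $1+v^{j-s}\epsilon$ lies between $|v|_v^{-s}$ and $|v|_v^{-2s}$.
- Suppose that $K_v$ is a field. The direct summands $\mathcal O_v\subset M_r(A_v)$ converge to a commutative algebra of rank $r$ and discriminant 0. As $p\nmid r$, the limit is not a domain, so it contains a non-zero singular matrix $x$. Approximate $x+v^s$, for large $s$, by elements of $\mathcal O_v$.

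This proves the claim. The Artin symbols of the $x_i$ extend to isometries of $\mathbb C_v$, and so induce an automorphism $\sigma\in\operatorname{Aut}(\Omega/k)$. The corresponding isogenies have bounded degree, and torsion of bounded order injects into $\Omega$. Thus $\sigma\Phi$ and $\Phi$ are related by a $v$-power isogeny with the same displacement.

Let $V$ be the rational $v$-adic Tate module of $\Phi$. Consider all maps $f\circ\sigma\in\mathrm{GL}(V)$, where $\sigma\in\operatorname{Aut}(\Omega/k)$ and $f:\sigma\Phi\to\Phi$ is a $v$-power quasi-isogeny. They form a subgroup $\Gamma$, which is unbounded modulo the centre by the above.

By Pink's theorem [Pi], a Drinfeld module of generic characteristic over a finitely generated field, with geometric endomorphism ring $A$, has open $v$-adic Galois image. So $\Gamma$ is open. Then $\Gamma\cap\mathrm{SL}(V)$ is open and unbounded. By Tits' theorem [Pr], it equals $\mathrm{SL}(V)$.

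Every $\sigma\Phi$ is a zero of $F$. Embed a field of definition of $\Phi$ in $\mathbb C_\infty$, and let $\Lambda_0$ be the lattice of $\Phi$. Then $\tilde F(a(\gamma\Lambda_0))=0$ for all $\gamma\in\mathrm{SL}_r(A[1/v])$. This group is dense in $\mathrm{SL}_r(k_\infty)$. By homogeneity and analyticity, $\tilde F(a(u\Lambda_0))=0$ for all $u:k_\infty\Lambda_0\to\mathbb C_\infty$ near 1. Lemma 2.1(2) now forces $F=0$, a contradiction. ∎

**Lemma 5.3.** *Let $\Phi=\Phi^{g'}$ and $|\varpi|<|v|_v$. Reduction is injective on $\operatorname{End}(\Phi\bmod\varpi)$. If $\beta$ lies in this ring and $\bar\beta\in K$, then $\bar\beta\in\mathcal O$.*

*Proof.* If $x\in\mathcal V\{\tau\}$ has Gauss norm $\varepsilon<1$, then $\Phi_Tx-Tx$ has norm at most $\varepsilon^q$. On the other hand $x\Phi_T-Tx$ has norm $\varepsilon$, because $\Phi_T$ is monic. So $x\Phi_T-\Phi_Tx$ has norm $\varepsilon$, which proves injectivity.

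For the second claim, we may assume by induction that $\alpha=P\bar\beta\in\mathcal O$ for a prime $P$ of $A$. Then $\alpha\equiv\beta\Phi_P\pmod\varpi$. So $\alpha$ sends each $P$-torsion point to a $P$-torsion point of size at most $|\varpi|$. Non-zero $P$-torsion points have size at least $|P|_v>|\varpi|$. Hence $\alpha$ kills the $P$-torsion, and $\alpha\in P\mathcal O$. ∎

Let $\beta$ be as in Lemma 5.2, with $\lambda(g')$ large. The minimal polynomial of $\bar\beta$ belongs to a finite list. It is separable, since its degree divides $r$. If $\bar\beta\in K$, then $K=k(\bar\beta)$ by primitivity and $\bar\beta\in\mathcal O$ by Lemma 5.3, so $d$ is bounded. Thus $\bar\beta\notin K$ for large $d$.

*Case where $K_v$ is not a field.* The centre of $\operatorname{End}(\bar\Phi)\otimes k$ is a subfield of $K$ different from $k$. By primitivity it is $K$, so the whole algebra is $K$. No $\beta$ exists, and $\lambda$ is bounded.

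*Case where $K_v$ is a field.* Put $\mathcal O^0=K\cap R$, and let $d^0\le d$ be the degree of its discriminant. We claim that
$$\|\bar\beta x-x\bar\beta\|\ll|\varpi|^{1/r}\qquad\text{for all }x\in\mathcal O_{K,v}.\tag{9}$$

Consider the elements $\sigma$ of the inertia group of $K_v$ that fix the roots of all polynomials in our list. Their images form an open subgroup of $\mathcal O_{K,v}^\times$. Fix such a $\sigma$ whose image $u$ satisfies $k_v(\zeta u)=K_v$ for every root of unity $\zeta\in K_v$. This choice depends only on $K_v$ and the list.

Choose $\alpha\in\mathcal O^0\cap u\mathcal O_v^\times$ very close to $u$. Then $\alpha\Lambda\subset u\Lambda$ with index prime to $v$. This gives an isogeny $f:\Phi\to\sigma\Phi$. Its reduction is an endomorphism of $\bar\Phi$ that commutes with $K$ and has the same kernel as $\alpha$. So $\bar f=\zeta\alpha$ for a root of unity $\zeta\in K$.

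Let $f':\sigma\Phi\to\Phi$ be an isogeny of degree prime to $v$. Put
$$\gamma=f'\big(\sigma(\beta)f-f\beta\big)\in\operatorname{End}(\Phi\bmod\varpi).$$
The constant term of $\beta$ is within $O(|\varpi|)$ of a root fixed by $\sigma$. So the constant term of $\gamma$ is $O(|\varpi|)$. By Lemma 5.3, $\gamma$ satisfies the reduced characteristic polynomial of $\bar\gamma$. Taking constant terms gives $|\operatorname{Nrd}\bar\gamma|_v\ll|\varpi|$. This is (9) for $x=\zeta\alpha$. The claim follows, since $A_v[\zeta\alpha]$ has bounded index in $\mathcal O_{K,v}$.

As $\bar\beta\notin K$, some element $x$ of a small basis of $\mathcal O^0$ does not commute with $\bar\beta$. The reduced norm of the commutator is a non-zero element of $A$ of degree $O(1+d^0)$. By (9), we get $\lambda\ll1+d^0$ at every conjugate. If $d^0$ is bounded, we are done.

Suppose that $d^0\to\infty$. For $x\in X$, consider the non-central elements $\bar\beta$ of bounded degree in the order $B\cap x\hat Rx^{-1}$. Their conjugates $x_v^{-1}\bar\beta x_v$ form a finite set $\mathcal B_x\subset B_v$, and $\mathcal B_{xu}=u^{-1}\mathcal B_xu$ for $u\in U_1$. By (9), if $\lambda(g_t)\ge s$, then an element of $\mathcal B_t$ commutes with $\mathcal O_{K,v}$ up to $O(q^{-cs})$.

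For a non-central element, the set of $u\in U_1$ that conjugate it into $K_v$ has measure zero. By compactness and Proposition 3.3,
$$\lim_{s\to\infty}\ \limsup_{d^0\to\infty}\ \mathbf P(\lambda\ge s)=0 .$$
Since $\lambda\ll d$, this gives $\mathbf E\lambda=o(d)$. The proof of Proposition 5.1 is complete. ∎

### 5.4. Proof of Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* The estimate $h(g)\asymp d$ is part of Proposition 3.4. Choose a non-zero invariant polynomial $F^*\in A[X_1,\dots,X_n]$ divisible by all the conjugates of $F$. By (8), $F^*(g)\ne0$ for large $d$.

For every $k$-embedding $\iota:\bar k\to\mathbb C_v$, we have $0\le\lambda_{\iota F}(\iota g)\le\lambda_{F^*}(\iota g)$. The mean over the conjugates of $g$ over $k$ is a convex combination of means $\mathbf E$, one for each embedding of $K$. So the mean of $\lambda_{\iota F}(\iota g)$ is $o(d)$, by Proposition 5.1.

The mean of $\log\|\iota g\|_v$ is $h(g)$ for $v=\infty$, and 0 otherwise. The formula now follows from the definition of $\lambda_F$. ∎

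*Proof of Theorem 1.1.* If $F(g)$ is an $S$-unit, the product formula and Theorem 1.2 give
$$0=\operatorname{wt}(F)\,h(g)+o(d).$$
Since $\operatorname{wt}(F)>0$ and $h(g)\gg d$, the degree $d$ is bounded. By §2.2, only finitely many $g$ remain. ∎
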